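\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dens}{dens}

\begin{document}

\title{Sawtooth functions and the $\Gamma$-limit of a class of non-local approximations of Sobolev norms
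\footnote{{\it Keywords\,}: Non-local functional, $\Gamma$-convergence, optimal constant, microstructure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-local functionals of Brezis--Seeger--Van Schaftingen--Yung, with parameters $\gamma>0$ and $p>1$, are known to $\Gamma$-converge to a multiple of the $p$-Dirichlet energy, with an implicitly defined constant. We compute this constant on the real line when the parameters are large. For $\gamma\ge 10$ and $p\ge\gamma/2$ it equals $2/(\gamma(\gamma+1))$ up to an explicit, exponentially small error. When $p$ and $\gamma/p$ are both large, it is asymptotic to $1/(p\gamma)$. The constant in the pointwise limit is $2/\gamma$. The main tool is a sharp inequality for signed difference quotients of arbitrary measurable functions, in which equality is attained by a sawtooth function.
\end{abstract}

\section{Introduction}

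Since the work of Bourgain--Brezis--Mironescu \cite{BBM}, many non-local functionals have been found to recover Sobolev norms and the total variation in a limit. We consider the following family. Let $n\in\N$, $\gamma\in\R$ and $p\ge 1$, and put
\[
\nu_\gamma(A):=\iint_A|x-y|^{\gamma-n}\,dy\,dx,\qquad A\subset\R^n\times\R^n.
\]
Given an open set $\Om\subset\R^n$, a measurable $f\colon\Om\to\R$ and $\lambda>0$, let
\[
F_{\gamma,p,\lambda}(f,\Om):=\lambda^p\nu_\gamma\big(\{(x,y)\in\Om\times\Om\colon |f(x)-f(y)|>\lambda|x-y|^{1+\gamma/p}\}\big).
\]
The case $\gamma=n$ is due to Brezis--Van Schaftingen--Yung \cite{BVSY}, and the general case to Brezis--Seeger--Van Schaftingen--Yung \cite{BSSY}. From now on $\gamma>0$, unless stated otherwise. With
\[
C_{n,p}:=\int_{\mathbb S^{n-1}}|x_1|^p\,d\mathcal H^{n-1}(x),\qquad\text{so that } C_{1,p}=2,
\]
it is shown in \cite{BSSY} that every $f\in W^{1,p}(\R^n)$ satisfies
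\[
\lim_{\lambda\to\infty}F_{\gamma,p,\lambda}(f,\R^n)=\frac{C_{n,p}}{\gamma}\int_{\R^n}|\nabla f|^p\,dx.
\]

The $\Gamma$-limit was asked for in \cite[Section 7C]{BSSY} and \cite[Open Problem 9.3]{Bre}. Gobbino--Picenni \cite{GP} proved a positive lower bound for it; see also \cite{DYYZ}. Recently Lin--Yang--Yang--Yuan--Zhang \cite{LYYYZ} showed that the $\Gamma$-limit exists and, for $p>1$, has the form $\kappa_n(\gamma,p)\int|\nabla f|^p\,dx$. The constant is given by a cell problem, and these works leave it in the range
\begin{equation}\label{eq:known}
\frac{C_{n,p}\log 2}{2^{\gamma+1}-1}\le\kappa_n(\gamma,p)\le\frac{C_{n,p}}{\gamma}.
\end{equation}
Picenni \cite{Pic2} points out that they do not even decide whether the second inequality is strict. In contrast, for the negative exponent $\gamma=-p$, Nguyen \cite{Ngu} found a gap between the $\Gamma$-limit and the pointwise limit, and Antonucci--Gobbino--Migliorini--Picenni \cite{AGMP} computed the constant.

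Our main theorem locates the constant on the line for large values of the parameters.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item If $\gamma\ge 10$ and $p\ge\gamma/2$, then
\[
\frac{2}{\gamma(\gamma+1)}\le\kappa_1(\gamma,p)\le\frac{2}{\gamma(\gamma+1)}+\frac{2}{\gamma+1}\left(\frac{\gamma}{\gamma+p}\right)^{\gamma+1}.
\]
\item If $p\ge 7$ and $\gamma\ge 2p$, then
\[
\frac{1}{(p+6)\gamma}\le\kappa_1(\gamma,p)\le\frac{2}{\gamma(\gamma+1)}\left\lceil\frac{\gamma}{2p}\right\rceil+\frac{2e^{-2p/3}}{\gamma+1}.
\]
\end{enumerate}
\end{theorem}

For instance, \eqref{eq:known} places $\kappa_1(10,20)$ between $0.0006$ and $0.2$, whereas Theorem \ref{thm:main} shows that it is $1/55$ with a relative error below $10^{-4}$. For each fixed $\gamma\ge 10$ we obtain
\[
\lim_{p\to\infty}\kappa_1(\gamma,p)=\frac{2}{\gamma(\gamma+1)}.
\]
Moreover, as $\min\{\gamma,p\}\to\infty$,
\begin{equation}\label{eq:asymptotics}
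\kappa_1(\gamma,p)=(1+o(1))\,\frac{2}{\gamma^2}\max\left\{1,\frac{\gamma}{2p}\right\},
\end{equation}
provided that $\gamma/(2p)$ stays in $(0,1]\cup\N$ or tends to infinity. Without this proviso, \eqref{eq:asymptotics} holds up to a factor of $2$. In particular the $\Gamma$-limit can be an arbitrarily small fraction of the pointwise limit, and its behavior changes at $\gamma\approx 2p$. The upper bounds come from sawtooth functions, which have $\lceil\gamma/(2p)\rceil$ downward jumps per interaction length.

The starting point for part (i) is the paper of Lahti \cite{Lah}, who treats $p=1$. Improving on \cite{Pic}, he obtains the sharp pointwise lower bound for BV functions from an estimate for \emph{increasing} functions on the line. For such functions, only the pairs $x<y$ with $f(y)-f(x)$ large and positive contribute. He observes that removing the monotonicity assumption would identify the $\Gamma$-limit. In the range of part (i), we prove a sharp estimate for this signed set of pairs with no monotonicity assumption.

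\begin{theorem}\label{thm:signed}
Let $\gamma\ge 10$ and $p\ge\gamma/2$. Let $f\colon\R\to\R$ be measurable, and suppose that $f(x)-x$ is bounded and periodic with period $L$. Then
\[
\frac1L\,\nu_\gamma\big(\{(x,y)\colon 0<x<L,\ x<y,\ f(y)-f(x)>(y-x)^{1+\gamma/p}\}\big)\ge\frac{1}{\gamma(\gamma+1)}.
\]
Equality holds for $f(x)=x+\frac{\gamma}{p}(x-\lfloor x\rfloor)$.
\end{theorem}

The extremal function is not monotone, and our proof uses no rearrangement, unlike that of \cite{AGMP}. The pairs in Theorem \ref{thm:signed} are regarded as blocked edges of a graph. A path that avoids them has to keep up with the growth of $f$, which forces it to take long steps. We construct many such paths greedily, one after another, and charge their long steps to the blocked edges. The scheme is in the spirit of first-fit chain decompositions of ordered sets and of greedy proofs of Tur\'an's theorem. The main difficulty is to lose nothing in the constant.

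Our results do not determine the constant for $p=1$ or for small $\gamma$. For $n\ge2$ we obtain only lower bounds; see Corollary \ref{cor:higher} and Remark \ref{rem:open}.

\section{Preliminaries}\label{sec:prelim}

We write $\mathcal L^1$ for the Lebesgue measure on $\R$, $\mathbbm 1_A$ for the indicator of a set $A$, and $t_\pm:=\max\{\pm t,0\}$. The identity map of $\R$ is denoted by $\id$. Throughout, $p>1$ and
\[
\beta:=\frac\gamma p,\qquad b:=1+\beta.
\]

Let $U:=(0,1)^n$, and define
\begin{equation}\label{eq:cell}
\kappa_n(\gamma,p):=\inf\Big\{\liminf_{j\to\infty}F_{\gamma,p,\lambda_j}(f_j,U)\colon \lambda_j\to\infty,\ f_j\to x_n\text{ in }L^p(U)\Big\}.
\end{equation}
We use the following part of \cite[Theorem 1.2]{LYYYZ}. If $\Om$ is a bounded open interval or a bounded Lipschitz domain in $\R^n$, then as $\lambda\to\infty$ the functionals $F_{\gamma,p,\lambda}(\cdot,\Om)$ $\Gamma$-converge in $L^p(\Om)$. The limit equals $\kappa_n(\gamma,p)\int_\Om|\nabla f|^p\,dx$ on $W^{1,p}(\Om)$ and $+\infty$ elsewhere. The proof of Theorem \ref{thm:main} relies only on the definition \eqref{eq:cell}.

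Let $\cP$ be the class of measurable functions $f\colon\R\to\R$ such that $f-\id$ is bounded and periodic, with any period. If a measurable set $A\subset\R$ has period $L$, its density is $\dens A:=\mathcal L^1(A\cap(0,L))/L$. For $f\in\cP$ and $r>0$, put $\Delta_rf(x):=f(x+r)-f(x)$ and
\[
\cE(f):=\int_0^\infty r^{\gamma-1}\dens\{|\Delta_rf|>r^b\}\,dr,\qquad
\cE^+(f):=\int_0^\infty r^{\gamma-1}\dens\{\Delta_rf>r^b\}\,dr.
\]
Clearly $\cE\ge\cE^+$, and the left-hand side in Theorem \ref{thm:signed} is $\cE^+(f)$. Note that the mean value of $\Delta_rf$ over a period is $r$.

Given $f\in\cP$ and $\lambda>0$, we set
\[
f_\lambda(x):=\lambda^{-1/\beta}f(\lambda^{1/\beta}x).
\]
The map $f\mapsto f_\lambda$ is a bijection of $\cP$, and a change of variables gives
\begin{equation}\label{eq:scaling}
\lambda^p\int_0^\infty r^{\gamma-1}\dens\{|\Delta_rf_\lambda|>\lambda r^b\}\,dr=\cE(f).
\end{equation}

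\section{Proof of Theorem \ref{thm:main}}

First we replace the cell problem by a periodic one. The cutoff argument below is that of \cite[Section 2]{LYYYZ}.

\begin{lemma}\label{lem:periodic}
For all $\gamma>0$ and $p>1$, we have $\kappa_1(\gamma,p)=2\inf_{f\in\cP}\cE(f)$.
\end{lemma}

\begin{proof}
Let $f\in\cP$, with $f-\id$ of period $L$. Then $f_\lambda\to\id$ uniformly, and $f_\lambda-\id$ has period $\lambda^{-1/\beta}L$. By \eqref{eq:scaling},
\[
F_{\gamma,p,\lambda}(f_\lambda,(0,1))\le 2(1+\lambda^{-1/\beta}L)\,\cE(f).
\]
Hence $\kappa_1(\gamma,p)\le 2\cE(f)$.

For the converse, let $\lambda_j\to\infty$ and $f_j\to\id$ in $L^p(0,1)$. By truncation we may assume that $0\le f_j\le 1$. Fix $0<\theta<1/4$ and a $1/\theta$-Lipschitz function $\eta\colon[0,1]\to[0,1]$ that equals $1$ on $[2\theta,1-2\theta]$ and vanishes outside $(\theta,1-\theta)$. Let $g_j:=\id+\eta(f_j-\id)$ on $(0,1)$, and extend it so that $g_j-\id$ has period $1$. Then $g_j\in\cP$ and $|g_j-\id|\le1$.

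Suppose that $x\in(0,1)$, $y=x+r>x$, and
\[
|g_j(y)-g_j(x)|>(1+\theta)\lambda_jr^b.
\]
The left-hand side is at most $r+2$, so for large $j$ we must have $r<\theta$. If $y\ge1$, then $\eta(x)=0$ and $g_j(y)-g_j(x)=r$. If $y<1$, then
\[
g_j(y)-g_j(x)=\eta(x)(f_j(y)-f_j(x))+(1-\eta(x))r+(\eta(y)-\eta(x))(f_j(y)-y).
\]
Therefore at least one of the following holds:
\begin{itemize}
\item $y<1$ and $|f_j(y)-f_j(x)|>\lambda_jr^b$;
\item $\eta(x)<1$ and $r^\beta<1/\lambda_j$;
\item $y<1$ and $r^\beta<|f_j(y)-y|/(\theta^2\lambda_j)$.
\end{itemize}
Adding up the $\nu_\gamma$-measures of these three sets, and using \eqref{eq:scaling} with $\lambda=(1+\theta)\lambda_j$, we find
\[
\inf_{\cP}\cE\le(1+\theta)^p\left(\frac12F_{\gamma,p,\lambda_j}(f_j,(0,1))+\frac{4\theta}{\gamma}+\frac{\|f_j-\id\|_{L^p(0,1)}^p}{\gamma\theta^{2p}}\right).
\]
It remains to let $j\to\infty$ and then $\theta\to0$.
\end{proof}

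In the next two results, $\gamma\ge10$ and
\[
\eps:=\frac1{\gamma-2}\le\frac18.
\]
For $t>-\eps$ we define
\[
t^*:=t_++\min\{t_+,2\eps\},\qquad
\Psi(t):=\int_{t^*}^{1+t}\rho^{\gamma-1}\,d\rho,\qquad
Q(t):=\frac1\gamma+t+2t^2+t_+^3.
\]
Up to scaling, $\Psi$ will measure the blocked edges that a long step produces, and $Q$ the amount that we need from that step. The following elementary lemma allows several steps to share the same blocked edges.

\begin{lemma}\label{lem:elementary}
Let $k\in\N$, $\alpha_1,\ldots,\alpha_k>0$ and $t_1,\ldots,t_k>-\eps$. Suppose that
\[
\alpha_mt_m\le-2\eps\alpha_{m+1}\quad\text{for all }1\le m<k.
\]
Then
\[
\sum_{m=1}^k\alpha_m^\gamma Q(t_m)\le\max_{1\le m\le k}\alpha_m^\gamma\Psi(t_m).
\]
\end{lemma}

\begin{proof}
We begin with two claims:
\begin{align}
\Psi(t)&\ge Q(t)+t^2&&\text{for all }t>-\eps,\label{eq:Psi1}\\
\Psi(t)&\ge\tfrac95\,Q(t)^2&&\text{whenever }Q(t)\ge8.\label{eq:Psi2}
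\end{align}
By Taylor's formula,
\[
\frac{(1+t)^\gamma}{\gamma}\ge\frac1\gamma+t+\frac{\gamma-1}{2}\,t^2\left(1+\frac{\gamma-2}{3}\,t\right).
\]
For $-\eps<t\le0$, the last term is at least $(\gamma-1)t^2/3\ge3t^2$, and $t^*=0$. For $0\le t\le1/2$, the last term is at least $3t^2+12t^3$, while $(t^*)^\gamma/\gamma\le(2t)^3/10\le t^3$. This proves \eqref{eq:Psi1} for $t\le1/2$.

For $t\ge1/2$ and $j\in\{3,6\}$, we have
\[
\Psi(t)\ge\int_{t+1/2}^{t+1}\rho^9\,d\rho\ge(1+t)^j\,\frac{(t+1)^{10-j}-(t+\frac12)^{10-j}}{10},
\]
and the numerator is increasing in $t$. Taking $j=3$, and noting that $(3/2)^7-1>10$, we get $\Psi(t)\ge(1+t)^3\ge Q(t)+t^2$. This completes the proof of \eqref{eq:Psi1}. If $Q(t)\ge8$, then $t>4/3$. Taking $j=6$, and noting that $(7/3)^4-(11/6)^4>18$, we get $\Psi(t)\ge\frac95(1+t)^6$. This gives \eqref{eq:Psi2}.

The case $k=1$ of the lemma follows from \eqref{eq:Psi1}. Let $k\ge2$. By homogeneity we may take $\alpha_1=1$. We will use the bounds
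\begin{equation}\label{eq:numerical}
2^{\gamma-3}\eps^2\ge2\qquad\text{and}\qquad\gamma\,2^{\gamma-3}\eps^4\ge\frac5{16}.
\end{equation}
Both are equalities at $\gamma=10$, and both left-hand sides increase for $\gamma\ge10$.

For $m<k$ the hypothesis gives $-\eps<t_m<0$, so that $Q(t_m)\le1/\gamma$ and $\alpha_{m+1}<\alpha_m/2$. It also gives $t_1^2\ge4\eps^2\alpha_2^2$. Summing geometric series and using \eqref{eq:numerical}, we obtain
\begin{equation}\label{eq:geometric}
\sum_{1\le m<k}\alpha_m^\gamma Q(t_m)\le\frac{1.001}{\gamma},\qquad
\sum_{1<m<k}\alpha_m^\gamma Q(t_m)\le\alpha_2^\gamma\le2^{2-\gamma}\alpha_2^2\le\frac{t_1^2}{2}.
\end{equation}

\textbf{Case 1.} Suppose that $\alpha_k^\gamma Q(t_k)\le t_1^2/2$. By \eqref{eq:geometric} and \eqref{eq:Psi1}, the whole sum is at most $Q(t_1)+t_1^2\le\Psi(t_1)$.

\textbf{Case 2.} Suppose that $\alpha_k^\gamma Q(t_k)>t_1^2/2$. Then $\alpha_k^\gamma Q(t_k)>2\eps^2\alpha_k^2$. Since $\alpha_k<1/2$, it follows that
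\[
Q(t_k)>2^{\gamma-3}\eps^2\alpha_k^{-2}>8.
\]
Multiplying these two lower bounds and using \eqref{eq:numerical}, we get $\alpha_k^\gamma Q(t_k)^2>2^{\gamma-2}\eps^4\ge5/(8\gamma)$. Hence by \eqref{eq:Psi2},
\[
\alpha_k^\gamma\big(\Psi(t_k)-Q(t_k)\big)\ge\Big(\frac95-\frac18\Big)\alpha_k^\gamma Q(t_k)^2>\frac{1.04}{\gamma}.
\]
By \eqref{eq:geometric}, the whole sum is at most $\alpha_k^\gamma\Psi(t_k)$.
\end{proof}

We now come to the central estimate, which is a discrete form of Theorem \ref{thm:signed}.

\begin{proposition}\label{prop:discrete}
Let $\gamma\ge10$ and $0<\beta\le2$. Let $M\ge2$ and $N\ge1$ be integers, and put $\delta:=1/M$. Let $(f_i)_{i\in\Z}$ be real numbers with $|f_i-i\delta|\le K$ for all $i$. Say that a pair $(i-j,i)$, $j\ge1$, is \emph{blocked} if $f_i-f_{i-j}>(j\delta)^b$, and define
\[
w_j:=\int_{(j-1)\delta}^{j\delta}\rho^{\gamma-1}\,d\rho,\qquad
e_i:=\sum_{j\colon(i-j,i)\text{ blocked}}w_j.
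\]
Then
\[
\sum_{i=1}^{N+M}e_i\ge\sum_{s=1}^{M-1}\left(\frac{(1-s\delta)^\gamma}{\gamma}\,N\delta-\frac{2K}{\beta}\right).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The paths.}
Put $a_s:=1-s\delta$. For $s=1,\ldots,M-1$ in turn, we construct a finite decreasing sequence of integers, called the $s$th path. Two consecutive terms $i>i'$ form a \emph{step} from $i$ to $i'$, of length $(i-i')\delta$. A step of the $s$th path is \emph{long} if its length exceeds $1-\eps a_s$.

Suppose that the paths $1,\ldots,s-1$ have been constructed. An integer is \emph{forbidden at stage $s$} if it is the starting point of a long step of one of these paths whose length exceeds $1-2\eps a_s$. The $s$th path starts at $N+s$. From a point $i\ge1$ it moves to the largest $i'<i$ such that $i'$ is not forbidden at stage $s$ and $(i',i)$ is not blocked. It stops when it reaches a point $\le0$.

Such an $i'$ always exists, because only finitely many integers are forbidden, and $(i-j,i)$ is not blocked once $j\delta+2K\le(j\delta)^b$. The point $N+s$ lies to the right of all earlier paths. Thus no point of the $s$th path is forbidden at stage $s$.

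For a step $\sigma$ of the $s$th path, we write $a_\sigma:=a_s$, denote its length by $r_\sigma$, and define $t_\sigma$ by
\[
r_\sigma=1+a_\sigma t_\sigma.
\]
The step is long exactly when $t_\sigma>-\eps$.

\medskip
\textbf{Step 2: Every path has enough long steps.}
Fix $s$, write $a=a_s$, and define
\[
D(r):=\frac{a^\gamma}{\gamma}\,r+A\,\frac{r^3-r}{2},\qquad\text{where}\quad A:=a^{\gamma-1}-\frac{a^\gamma}{\gamma}\in[0,1].
\]
In this step, sums run over steps of the $s$th path. None of them is blocked, so by telescoping $\sum r_\sigma^b\ge\sum r_\sigma-2K$. Since $\beta\le2$, we have $(r^3-r)/2\ge(r^b-r)/\beta$ for all $r>0$. Also $\sum r_\sigma\ge N\delta$. Therefore
\begin{equation}\label{eq:demand}
\sum_\sigma D(r_\sigma)\ge\frac{a^\gamma}{\gamma}\,N\delta-\frac{2K}{\beta}.
\end{equation}

If $r\le1-\eps a$, then $(1-r^2)/2\ge\eps a(1-\eps/2)$. Using $A\ge a^{\gamma-1}(\gamma-1)/\gamma$ and $(\gamma-1)\eps=1+\eps$, we get
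\[
\frac{D(r)}{r}\le\frac{a^\gamma}{\gamma}\Big(1-(1+\eps)(1-\eps/2)\Big)\le0.
\]
So the steps that are not long may be omitted from \eqref{eq:demand}. For $r=1+at$ with $t>-\eps$, we have
\[
D(r)=\frac{a^\gamma}{\gamma}+a^\gamma t+\frac{Aa^2t^2(3+at)}{2}\le a^\gamma\Big(Q(t)-\frac{t^2}{2}\Big).
\]
Summing over $s$, we conclude that
\begin{equation}\label{eq:total demand}
\sum_{\sigma\text{ long}}a_\sigma^\gamma\Big(Q(t_\sigma)-\frac{t_\sigma^2}{2}\Big)\ge\sum_{s=1}^{M-1}\left(\frac{a_s^\gamma}{\gamma}\,N\delta-\frac{2K}{\beta}\right),
\end{equation}
where the sum on the left now runs over the long steps of all the paths.

\medskip
\textbf{Step 3: A long step produces blocked pairs.}
Let $\sigma$ be a long step of the $s$th path, from $i$ to $i'$. We write $\tau\prec\sigma$ if $\tau$ is a long step of an earlier path and both endpoints of $\tau$ lie strictly between $i'$ and $i$. Let
\[
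R_\sigma:=\delta\sum_{\tau\prec\sigma}\big(2(1-r_\tau)_+\big)^{\gamma-1}.
\]
We claim that
\begin{equation}\label{eq:supply}
e_i+R_\sigma\ge a_\sigma^\gamma\Psi(t_\sigma).
\end{equation}

Write $a=a_\sigma$, $r=r_\sigma$, $x:=r-1=at_\sigma$, and
\[
x^*:=at_\sigma^*=x_++\min\{x_+,2\eps a\}.
\]
Consider the integers $j$ with $x^*<j\delta\le r-\delta$. The corresponding intervals $((j-1)\delta,j\delta]$ cover $(x^*,r-\delta]$. For each such $j$, the choice of $i'$ shows that either $(i-j,i)$ is blocked, or $i-j$ is forbidden at stage $s$. In the second case we pick a long step $\tau$ of an earlier path that starts at $i-j$ and satisfies
\[
\xi:=1-r_\tau<2\eps a.
\]
There are two possibilities.
\begin{itemize}
\item The step $\tau$ ends at a point $\le i'$. Each earlier path has at most one step that starts above $i'$ and ends at a point $\le i'$. So this happens for at most $s-1$ values of $j$, which we call exceptional.
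\item We have $\tau\prec\sigma$. Then $j\delta+r_\tau<r$, that is, $j\delta<x+\xi$. If $x\le0$, this gives $j\delta<\xi$. If $x>0$, then $j\delta>x^*$ gives $\min\{x,2\eps a\}<\xi<2\eps a$, and hence $x<\xi$. In both cases $j\delta<2\xi$, so that $w_j\le\delta(2\xi)^{\gamma-1}$.
\end{itemize}
Different values of $j$ correspond to different steps $\tau$. Thus the sum of $w_j$ over the non-exceptional $j$ is at most $e_i+R_\sigma$. On the other hand, the exceptional intervals have total length at most $(s-1)\delta$, and $\rho^{\gamma-1}$ is increasing. Since $r-s\delta=a+x\ge x^*$, the same sum is at least
\[
\int_{x^*}^{r-s\delta}\rho^{\gamma-1}\,d\rho=a^\gamma\Psi(t_\sigma).
\]
This proves \eqref{eq:supply}.

\medskip
\textbf{Step 4: Summation.}
Fix $i\in\{1,\ldots,N+M\}$, and suppose that some long step starts at $i$. Let $\sigma_1,\ldots,\sigma_k$ be all such steps, in the order of their construction. They belong to different paths. For $m<k$, the point $i$ was not forbidden at the stage of $\sigma_{m+1}$. Hence $r_{\sigma_m}\le1-2\eps a_{\sigma_{m+1}}$, which means that
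\[
a_{\sigma_m}t_{\sigma_m}\le-2\eps a_{\sigma_{m+1}}.
\]
By \eqref{eq:supply} and Lemma \ref{lem:elementary},
\[
e_i+\sum_{m=1}^kR_{\sigma_m}\ge\max_{1\le m\le k}a_{\sigma_m}^\gamma\Psi(t_{\sigma_m})\ge\sum_{m=1}^ka_{\sigma_m}^\gamma Q(t_{\sigma_m}).
\]
Summing over $i$ gives
\begin{equation}\label{eq:total supply}
\sum_{i=1}^{N+M}e_i+\sum_{\sigma\text{ long}}R_\sigma\ge\sum_{\sigma\text{ long}}a_\sigma^\gamma Q(t_\sigma).
\end{equation}

Now fix a long step $\tau$. Each later path has at most one step $\sigma$ with $\tau\prec\sigma$, and there are fewer than $a_\tau/\delta$ later paths. Moreover $(1-r_\tau)_+=a_\tau(t_\tau)_-$, and $(t_\tau)_-<\eps\le1/8$. It follows that
\[
\sum_{\sigma\text{ long}}R_\sigma\le\sum_{\tau\text{ long}}a_\tau^\gamma\big(2(t_\tau)_-\big)^{\gamma-1}\le\sum_{\tau\text{ long}}a_\tau^\gamma\,\frac{t_\tau^2}{2}.
\]
Together with \eqref{eq:total supply} and \eqref{eq:total demand}, this proves the proposition.
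\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signed}]
The assumption $p\ge\gamma/2$ means that $\beta\le2$. Let $|f-\id|\le K$.

We first check that the set
\[
Z:=\{(x,y)\colon x<y,\ f(y)-f(x)=(y-x)^b\}
\]
is null. Otherwise, by the continuity of translations in $L^1$, it contains four points $(x,y)$, $(x+h,y)$, $(x,y+h)$, $(x+h,y+h)$ with $0<h<r:=y-x$. The alternating sum of the four equations reads $2r^b=(r-h)^b+(r+h)^b$, which contradicts strict convexity.

Fix $X\in\N$. Given $M\ge2$ and $\delta=1/M$, let $f_i$ be $i\delta$ plus the mean value of $f-\id$ over $((i-1)\delta,i\delta)$. We apply Proposition \ref{prop:discrete} with $N=XM$. Writing $i(y):=\lceil y/\delta\rceil$ and $j(\rho):=\lceil\rho/\delta\rceil$, we have
\[
\delta\sum_{i=1}^{N+M}e_i=\int_0^{X+1}\int_0^\infty\rho^{\gamma-1}\mathbbm 1_{\{f_{i(y)}-f_{i(y)-j(\rho)}>(j(\rho)\delta)^b\}}\,d\rho\,dy.
\]
The integrand vanishes when $\rho$ exceeds a constant depending only on $K$ and $b$. Suppose that $y$ and $y-\rho$ are Lebesgue points of $f$ and that $(y-\rho,y)\notin Z$. Then the indicator converges to that of $\{f(y)-f(y-\rho)>\rho^b\}$ as $M\to\infty$. Also $\delta\sum_{s=1}^{M-1}(1-s\delta)^\gamma\to1/(\gamma+1)$. By dominated convergence,
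\[
\int_0^{X+1}\int_0^\infty\rho^{\gamma-1}\mathbbm 1_{\{f(y)-f(y-\rho)>\rho^b\}}\,d\rho\,dy\ge\frac{X}{\gamma(\gamma+1)}-\frac{2K}{\beta}.
\]
The inner integral is a periodic function of $y$ with mean value $\cE^+(f)$. Dividing by $X$ and letting $X\to\infty$, we obtain $\cE^+(f)\ge1/(\gamma(\gamma+1))$.

Finally, let $f(x)=x+\beta(x-\lfloor x\rfloor)=bx-\beta\lfloor x\rfloor$. If $x$ and $x+r$ have the same integer part, then $r<1$ and $\Delta_rf(x)=br>r^b$. Otherwise
\[
\Delta_rf(x)\le br-\beta=1+b(r-1)\le r^b
\]
by convexity. Hence $\cE^+(f)=\int_0^1r^{\gamma-1}(1-r)\,dr=1/(\gamma(\gamma+1))$.
\end{proof}

When $\beta>2$, the downward jumps of this sawtooth become expensive, and negative increments have to be taken into account. The idea of the next estimate is the following. An increment over a distance close to $1$ can be written as two forward increments and one backward increment of length close to $1$. It therefore rarely exceeds $3$ by much. To produce the mean slope $1$, many increments must then exceed the threshold.

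\begin{proposition}\label{prop:large beta}
If $p\ge7$ and $\gamma\ge2p$, then every $f\in\cP$ satisfies
\[
2\cE(f)\ge\frac{\beta}{(\gamma+\beta+2)(\gamma+2\beta+2)}\ge\frac1{(p+6)\gamma}.
\]
\end{proposition}

\begin{proof}
Since $\beta\ge2$ and $\gamma\ge7\beta$, we have
\begin{equation}\label{eq:parameters}
2\beta\le\gamma-1\qquad\text{and}\qquad5b\le\gamma+1.
\end{equation}
Let $d(r):=\dens\{|\Delta_rf|>r^b\}$, and write $\cE(f)=\cE_0+\cE_1$ with
\[
\cE_0:=\int_0^1r^{\gamma-1}d(r)\,dr,\qquad\cE_1:=\int_1^\infty r^{\gamma-1}d(r)\,dr.
\]
Fix $0<r<1$. For $\rho\ge1$ we have
\[
\Delta_rf(x)=\Delta_\rho f(x)-\Delta_{2\rho-r}f(x+r-\rho)+\Delta_\rho f(x+r-\rho).
\]
With $H(\rho):=2\rho^b+(2\rho-r)^b$, it follows that
\[
\dens\{\Delta_rf>H(\rho)\}\le2d(\rho)+d(2\rho-r).
\]
Let $T(r)$ be the mean value of $(\Delta_rf-H(1))_+$. We have $H'(\rho)\le4b(2\rho-r)^\beta$ and $2\rho-r\le\rho^2/r$. By the layer cake formula and \eqref{eq:parameters},
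\begin{align*}
T(r)&\le4b\int_1^\infty\big(2d(\rho)+d(2\rho-r)\big)(2\rho-r)^\beta\,d\rho\\
&\le8br^{-\beta}\int_1^\infty d(\rho)\rho^{2\beta}\,d\rho+2b\int_1^\infty d(\rho)\rho^\beta\,d\rho
\le10br^{-\beta}\cE_1.
\end{align*}
Next we take mean values in the pointwise inequality
\[
\Delta_rf\le r^b+(H(1)-r^b)\mathbbm 1_{\{\Delta_rf>r^b\}}+(\Delta_rf-H(1))_+.
\]
Since $H(1)\le2+r^{-b}$ and $r^b(2+r^{-b}-r^b)=2-(1-r^b)^2\le2$, this yields
\[
r^b(r-r^b)\le2d(r)+10br\,\cE_1.
\]
Multiply by $r^{\gamma-1}$ and integrate over $(0,1)$. Using \eqref{eq:parameters} again, we obtain
\[
\frac{\beta}{(\gamma+b+1)(\gamma+2b)}\le2\cE_0+\frac{10b}{\gamma+1}\,\cE_1\le2\cE(f),
\]
which is the first inequality. As $2\le\beta=\gamma/p$, its left-hand side is at least
\[
\frac{p}{(p+2)(p+3)\gamma}\ge\frac1{(p+6)\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
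By Lemma \ref{lem:periodic}, it suffices to bound $2\cE(f)$ from below for $f\in\cP$. In case (i) this is done by Theorem \ref{thm:signed}, since $\cE\ge\cE^+$. In case (ii) it is done by Proposition \ref{prop:large beta}.
\end{proof}

These lower bounds pass to higher dimensions by slicing, as in \cite{AGMP,GP,Lah}.

\begin{corollary}\label{cor:higher}
For every $n\in\N$,
\[
\kappa_n(\gamma,p)\ge
\begin{cases}
\dfrac{C_{n,p}}{\gamma(\gamma+1)}&\text{if }\gamma\ge10\text{ and }p\ge\gamma/2,\\[2.5ex]
\dfrac{C_{n,p}}{2(p+6)\gamma}&\text{if }p\ge7\text{ and }\gamma\ge2p.
\end{cases}
\]
\end{corollary}

\begin{proof}
It is enough to show that $\kappa_n\ge C_{n,p}\kappa_1/2$. Let $f_j$ and $\lambda_j$ be as in \eqref{eq:cell}. Passing to a subsequence, we may assume that the liminf is a limit and that $\sum_j\|f_j-x_n\|_{L^p(U)}^p<\infty$.

For $\omega\in\mathbb S^{n-1}$ and $z\in\omega^\perp$, let $U_{\omega,z}:=\{t\in\R\colon z+t\omega\in U\}$ and $f_{j,\omega,z}(t):=f_j(z+t\omega)$. For every $\omega$ and almost every $z$, these slices converge in $L^p$ on the interval $U_{\omega,z}$ to an affine function of slope $\omega_n$. Polar coordinates and Fubini's theorem give
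\[
F_{\gamma,p,\lambda_j}(f_j,U)=\frac12\int_{\mathbb S^{n-1}}\int_{\omega^\perp}F_{\gamma,p,\lambda_j}(f_{j,\omega,z},U_{\omega,z})\,dz\,d\omega.
\]
By Fatou's lemma and the one-dimensional $\Gamma$-convergence recalled in Section \ref{sec:prelim}, the limit is at least
\[
\frac{\kappa_1}{2}\int_{\mathbb S^{n-1}}|\omega_n|^p\int_{\omega^\perp}\mathcal L^1(U_{\omega,z})\,dz\,d\omega=\frac{C_{n,p}\kappa_1}{2}.\qedhere
\]
\end{proof}

The following example provides the upper bounds and completes the proof of Theorem \ref{thm:main}.

\begin{example}\label{ex:sawtooth}
Let $\gamma>0$ and $p>1$ be arbitrary. Put $m:=\lceil\beta/2\rceil$ and $h:=\beta/m\le2$, and consider
\[
f(x):=x+h(mx-\lfloor mx\rfloor)=bx-h\lfloor mx\rfloor.
\]
Then $f\in\cP$, and
\[
\Delta_rf(x)=br-hk,\qquad\text{where } k=k(x,r):=\lfloor m(x+r)\rfloor-\lfloor mx\rfloor.
\]
Whenever $k\ge m$, convexity gives $\Delta_rf(x)\le br-\beta\le r^b$.

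If $r\ge1$, then $k\ge m$, and also $\Delta_rf\ge r-h\ge-1\ge-r^b$. So these values of $r$ do not contribute to $\cE(f)$.

If $r<1$, then $k\le m$, and
\[
\dens\{k<m\}\le m(1-r),\qquad\dens\{k=m\}=(1-m(1-r))_+\le r.
\]
A point with $k=m$ can contribute only if $br-\beta<-r^b$, which forces $r<\beta/b=\gamma/(\gamma+p)$. Thus
\[
\cE(f)\le m\int_0^1r^{\gamma-1}(1-r)\,dr+\int_0^{\gamma/(\gamma+p)}r^\gamma\,dr.
\]
By Lemma \ref{lem:periodic},
\begin{equation}\label{eq:upper}
\kappa_1(\gamma,p)\le\frac{2}{\gamma(\gamma+1)}\left\lceil\frac{\gamma}{2p}\right\rceil+\frac2{\gamma+1}\left(\frac{\gamma}{\gamma+p}\right)^{\gamma+1}.
\end{equation}
For $p\ge\gamma/2$ this is the upper bound in Theorem \ref{thm:main}(i). For $\gamma\ge2p$ we have
\[
\left(\frac{\gamma}{\gamma+p}\right)^{\gamma+1}\le e^{-p\gamma/(\gamma+p)}\le e^{-2p/3},
\]
and we get the upper bound in Theorem \ref{thm:main}(ii).
\end{example}

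\begin{remark}\label{rem:open}
We have not tried to optimize the condition $\gamma\ge10$, but our argument does not reach $\gamma=1$, which is the one-dimensional case of the problem in \cite{Bre}. There \eqref{eq:upper} gives
\[
\kappa_1(1,p)\le1+\frac{1}{(1+p)^2},
\]
to be compared with the pointwise constant $2$. It seems plausible that the inequality of Theorem \ref{thm:signed} holds for $\gamma=1$ and every $p\ge1$. For $p>1$ this would determine $\kappa_1(1,p)$ up to an error of $(1+p)^{-2}$. For $p=1$ it would give, in the case $\gamma=1$, the $\Gamma$-limit proposed in \cite{Lah}. We also leave open the limit of $\gamma^2\kappa_1(\gamma,p)$ as $\gamma,p\to\infty$ with $\gamma/(2p)$ tending to a non-integer greater than $1$.
\end{remark}

\end{document}
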